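\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\E}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
{\Large\bf Entropy of the chaotic stationary waves of a perturbed Korteweg--de Vries equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the asymptotics of the topological entropy of the set of all bounded stationary waves of the harmonically forced Korteweg--de Vries equation. A single formula, involving the Lambert function, covers weak forcing of any frequency and rapid forcing of any amplitude. The lower bound comes from trains of pulses pinned at the zeros of the Melnikov function. The matching upper bound is obtained by pulling back plurisubharmonic functions under the separatrix mapping.
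\end{abstract}

\section{Introduction}

A periodic external force makes the travelling waves of the Korteweg--de Vries equation chaotic. Grimshaw and Tian \cite{GT} showed this by Melnikov's method in the presence of dissipation. Blyuss \cite{B} treated the Hamiltonian case, estimated the width of the stochastic layer, and simulated the waves at high forcing frequencies. Much is now known about the forced oscillators to which such problems reduce. Chaos has been established by variational and topological methods \cite{MNT,SZ}. The separatrix mapping and the width of the layer have been studied rigorously \cite{Tr,PT}, and the exponentially small splitting under rapid forcing has been computed \cite{DS,BFGS}. Lower bounds for the entropy of a homoclinic tangle are due to Rom-Kedar \cite{RK}.

These results do not say how much chaos there is, since a horseshoe is only a part of the set of bounded waves. In this paper we determine the entropy of the whole set. We consider the equation of \cite{B},
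\begin{equation}
u_t+cu_x+uu_x+\beta u_{xxx}=\big(f_0\cos\omega(x-Vt)\big)_x,\qquad V=c+v,
\end{equation}
with $\beta,v,\omega,f_0>0$. Waves that are steady in the frame of the force, with zero integration constant, satisfy
\begin{equation}\label{wave}
\beta u_{xx}=vu-\tfrac12u^2+f_0\cos\omega x .
\end{equation}
From now on $t=\sqrt{v/\beta}\,x$ is the scaled coordinate, and we call it time. With $u=12vU$ we obtain
\begin{equation}\label{main}
U''=U-6U^2+\varepsilon\cos\Omega t,\qquad \varepsilon=\frac{f_0}{12v^2},\quad \Omega=\omega\sqrt{\frac\beta v}.
\end{equation}
Let $P$ be the Poincar\'e map over the period $T=2\pi/\Omega$. Let $\mathcal B$ be the set of initial data of the solutions bounded on $\mathbb R$, and put
\[
h=\frac{h_{\rm top}(P|\mathcal B)}{T},\qquad \ell=\pi\Omega+\ln\frac1\varepsilon .
\]
The entropy of (\ref{wave}) per unit length is $\sqrt{v/\beta}\,h$. Let $W$ be the Lambert function, $W(x)e^{W(x)}=x$.

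\begin{theorem}
Suppose that either
{\rm(A)} $\Omega>0$ is fixed and $\varepsilon\to0$, or
{\rm(B)} $\varepsilon>0$ is fixed and $\Omega\to\infty$. Then
\begin{equation}\label{result}
h=\frac{W(\Omega\ell/\pi)+O(\ell^{-1/3})}{\ell}.
\end{equation}
\end{theorem}

This determines $h\ell$ to all orders in $1/\ln\ell$. The first terms are
\[
{\rm(A)}\ \ h=\frac{\ln\ell-\ln\ln\ell+\ln(\Omega/\pi)+o(1)}{\ell},\qquad
{\rm(B)}\ \ h=\frac{2\ln\Omega-\ln\ln\Omega-\ln2+o(1)}{\pi\Omega}.
\]
Case (A) is the setting of the Melnikov analysis in \cite{B}. Case (B) is the limit suggested by the simulations there, and lies outside ordinary Melnikov theory.

The lower bound in (\ref{result}) is of a classical kind \cite{Sh,RK}. The new part is the upper bound; we know of no earlier matching bound for a separatrix layer. The layer may contain islands and homoclinic tangencies, so no symbolic description of it is available. The idea that analyticity limits the entropy created at such places is due to Yomdin \cite{Y} (see also \cite{BLY,BN}), but those general estimates do not give an asymptotic formula. Our use of plurisubharmonic functions is borrowed from complex dynamics \cite{Gr,BS}.

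Section 2 describes the unperturbed system and the normal form at the saddle. Section 3 derives the separatrix mapping and the lower bound. Section 4 bounds the growth of curves in the layer. Section 5 treats the remaining orbits and completes the proof, and Section 6 concludes. Below, $\ell$ is large, and $c,C$ are positive constants depending only on the parameter that is held fixed. The letter $\sigma$ denotes a quantity $e^{-c\ell}$.

\section{Unperturbed case}

Put $\mu=\varepsilon/(1+\Omega^2)$ and $U=y-\mu\cos\Omega t$. Then
\begin{equation}\label{y}
y''=y-6(y-\mu\cos\Omega t)^2 .
\end{equation}
In both (A) and (B) we have $\mu\le C\ell^{-2}$ and $c\le\Omega\le C\ell$. In the variables $\xi=(y+y')/2$, $\eta=(y-y')/2$, the Hamiltonian is
\begin{equation}\label{K}
K=\xi\eta-(\xi+\eta-\mu\cos\Omega t)^3 .
\end{equation}
For $\mu=0$ we write $K_0$. Its critical points are a saddle at the origin and a centre at $y=1/6$, $y'=0$. The separatrix is
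\begin{equation}
y_0(t)=\frac{e^t}{(1+e^t)^2}=\frac1{4\cosh^2(t/2)},
\end{equation}
and its nearest poles are at $\pm i\pi$.

A bounded solution of (\ref{y}) satisfies
\[
y(t)=3\int_{\mathbb R}e^{-|t-t'|}\big(y(t')-\mu\cos\Omega t'\big)^2dt'.
\]
Hence $|y'|\le y$, and so $y(t')\ge y(t)/e$ for $|t-t'|\le1$. Inserting this in the integral bounds $y(t)$. Thus all bounded solutions lie in a fixed triangle
\begin{equation}\label{tri}
|y'|\le y\le C,
\end{equation}
and $\mathcal B$ is compact.

By Moser's theorem \cite{Mo}, a real analytic canonical change $(X,Y)=(\xi,\eta)+O(|\xi|^2+|\eta|^2)$ turns $K_0$ into $N_0(XY)$ near the origin, where $N_0(I)=I+O(I^2)$. The theorem also applies to (\ref{K}). On a fixed complex bidisc there is a $T$-periodic canonical change, $O(\mu)$-close to the previous one, after which the Hamiltonian is
\begin{equation}
E=N(XY),\qquad N=N_0+O(\mu),\qquad N(0)=0 .
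\end{equation}

The constants here do not depend on $\Omega\ge c$ (compare \cite{DS}). Indeed, expand a perturbation of $N(I)$, $I=XY$, as
\[
R_0(I,t)+\sum_{k\ge1}\big(X^kR_k(I,t)+Y^kR_{-k}(I,t)\big),
\]
and move the time average of $R_0$ into $N$. The homological equations are $\partial_tG_k+kN'(I)G_k=R_k$. Since $\Re N'\ge1/2$ and $T\le C$, they have periodic solutions with $|G_k|\le C\sup_t|R_k|$. The usual Newton iteration therefore converges for small $\mu$, uniformly in $\Omega$.

The point $X=Y=0$ is a hyperbolic periodic solution $p$, with exponent $\lambda=N'(0)=1+O(\mu)$. In this chart $E$ and
\[
\theta^u=t-\frac{\ln X}{N'(XY)},\qquad \theta^s=t+\frac{\ln Y}{N'(XY)}
\]
are first integrals, and
\begin{equation}\label{tau}
\theta^u-\theta^s=\tau(E)=-\lambda^{-1}\ln(E/\lambda)+O(|E\ln E|).
\end{equation}

\section{Melnikov chaos}

A solution that leaves the chart near the positive $X$-axis goes round the loop and returns near the positive $Y$-axis. We call this a \emph{pulse}. Let $(\theta,E)$ be the values of $(\theta^u,E)$ before the pulse, and $(\theta',E')$ the values of $(\theta^s,E)$ after it.

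For $\mu=E=0$ the solution is $y_0(t-\theta)$, which is regular for all real $t$ if $|\Im\theta|<\pi$. Integration over a bounded interval of real time shows that $(\theta,E)\mapsto(\theta',E')$ is holomorphic for $|\Im\theta|<4\pi/5$, $|E|<c$. It is $O(\mu)$-close to the unperturbed map, for which $E'=E$ and $\theta'=\theta+O(E)$. It commutes with the shift by $T$.

The integral of $Y\,dX-N\,dt$ over a loop winding once in $t$ is $-\oint E\,d\theta$ before the pulse and $-\oint E'd\theta'$ after it. By the Poincar\'e--Cartan theorem the map is therefore exact symplectic. It has a generating function, $T$-periodic in $\theta$:
\begin{equation}\label{gen}
E-E'=\partial_\theta S,\qquad \theta'-\theta=\partial_{E'}S,\qquad S=S_0(E')+S_1(\theta,E').
\end{equation}
Here $S_1$ has zero mean in $\theta$, and $S_0'(0)=O(\mu)$. Both $S_1$ and $\partial_\theta S_1$ are $O(\mu)$ for $|\Im\theta|\le3\pi/4$, so their $k$-th Fourier coefficients are
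\begin{equation}\label{four}
O\big(\mu e^{-3\pi|k|\Omega/4}\big).
\end{equation}

The splitting is measured by $M(\theta)=-\partial_\theta S_1(\theta,0)$. Write its first harmonic as $\delta\sin\phi$, where $\delta\ge0$ and $\phi=\Omega\theta+{\rm const}$. Put $\rho_0=\min(1,\Omega/10)$.

\begin{lemma}\label{split}
We have $\ln\delta=-\ell+O(\ln\ell)$, and $M=\delta(\sin\phi+O(\sigma))$ for $|\Im\phi|\le\rho_0$.
\end{lemma}

\begin{proof}
In case (A) this follows from Melnikov's formula, evaluated in \cite{B}:
\[
M(\theta)=-\frac\varepsilon2\int_{\mathbb R} y_0'(t-\theta)\cos\Omega t\,dt+O(\varepsilon^2)
=-\frac{\pi\varepsilon\Omega^2}{2\sinh\pi\Omega}\sin\Omega\theta+O(\varepsilon^2).
\]

In case (B) we use the theorem of Baldom\'a, Fontich, Guardia and Seara \cite{BFGS} in the regular case with $\eta=0$ (their notation). It covers polynomial Hamiltonians whose rapid perturbation, evaluated on the separatrix, has poles of order less than twice the order of the poles of the velocity. It states that, for fixed amplitude, the lobe area is then asymptotic to a nonzero constant multiple of the Melnikov prediction, provided the leading coefficient of that prediction is nonzero. For (\ref{main}) the two orders are $2$ and $3$. So the lobe area is $(a_\varepsilon+o(1))\Omega e^{-\pi\Omega}$ with $a_\varepsilon>0$.

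This area is also $(2+o(1))|\int M\,d\theta|$, taken between consecutive zeros of $M$. By (\ref{four}), $M=\delta\sin\phi+O(e^{-3\pi\Omega/2})$ on the strip. Hence $\delta\ge c\,\Omega^2e^{-\pi\Omega}$, which gives the stated form of $M$. The area is then $(4+o(1))\delta/\Omega$, and so $\delta\asymp\Omega^2e^{-\pi\Omega}$.
\end{proof}

Fix a constant $\alpha\in(0,1/10)$, to be specified in Lemma \ref{inner}. Let $\phi_n$ and $E_n=\delta\E_n$ be the phase and the energy before the $n$-th pulse. By (\ref{four}), $\partial_{E'}S_1$ and $\partial_\theta\partial_{E'}S_1$ are $O(\sigma)$ for $|\Im\phi|\le\rho_0$. So for energies of modulus at most $e^{-\alpha\ell/3}$, formulas (\ref{tau}), (\ref{gen}) and Lemma \ref{split} give
\begin{equation}\label{map}
\begin{aligned}
\E_{n+1}&=\E_n+\sin\phi_n+R(\phi_n,\E_n),\qquad |R|\le\sigma(1+|\E_n|),\\
\phi_{n+1}&=\phi_n+\nu(L-\ln\E_{n+1})+O(\sigma),
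\end{aligned}
\end{equation}
where $\nu=\Omega/\lambda$ and $L=\ln(\lambda/\delta)+\lambda S_0'(0)=\ell+O(\ln\ell)$. This is the separatrix mapping \cite{B,PT} with holomorphic error terms. In the second line we take $\Re\E_{n+1}>0$.

Solving the second line for $\ln\E_{n+1}$ by contraction gives $\E_{n+1}=a(\phi_n,\phi_{n+1})$, with
\begin{equation}\label{a}
a(\phi,\phi')=\exp\big(L-(\phi'-\phi)/\nu+O(\sigma)\big).
\end{equation}
The function $a$ is holomorphic for $|\Im\phi|,|\Im\phi'|\le\rho_0/2$ and $\Re(\phi'-\phi)\ge\alpha\Omega\ell/2$, and is positive for real arguments. The mapping becomes
\begin{equation}\label{rec}
a(\phi_k,\phi_{k+1})=a(\phi_{k-1},\phi_k)+\sin\phi_k+R\big(\phi_k,a(\phi_{k-1},\phi_k)\big).
\end{equation}
A \emph{chain} is a real solution of (\ref{rec}) with all $\phi_{k+1}-\phi_k\ge\alpha\Omega\ell$. Each bi-infinite chain defines a bounded solution of (\ref{y}). Put $J=3\ln\ell$.

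\begin{proposition}\label{low}
We have $h\ell\ge W(\Omega\ell/\pi)-C\ell^{-1}\ln^2\ell$.
\end{proposition}

\begin{proof}
Let $k_0=\lceil\nu(L+J)/\pi\rceil$ and $k_1>k_0$. Take any sequence $\psi_n\in\pi\mathbb Z$ with $k_0\le(\psi_{n+1}-\psi_n)/\pi\le k_1$. For $|\phi_n-\psi_n|\le\rho_0/2$, all terms of (\ref{rec}) except the sine are $O(\ell^{-3})$. Inverting the sine and using Cauchy's estimate, we get a contraction of the ball $\sup_n|\phi_n-\psi_n|\le\rho_0/4$. Its fixed point is a chain. It depends injectively on $(\psi_n)$, and continuously in the product topology.

Consider the subshift of binary sequences whose consecutive ones are between $k_0$ and $k_1$ places apart. We have embedded it in $\mathcal B$, with $P$ acting as the square of the shift. Hence $\sum_{k=k_0}^{k_1}e^{-h\pi k/\Omega}\le1$. Let $k_1\to\infty$ and put $\ell'=\pi k_0/\Omega=\ell+O(\ln\ell)$. Then
\[
e^{-h\ell'}\le1-e^{-h\pi/\Omega}\le h\pi/\Omega ,
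\]
so $h\ell'\ge W(\Omega\ell'/\pi)$. Since $W(\Omega\ell/\pi)\asymp\ln\ell$, the claim follows.
\end{proof}

\section{Near-separatrix motion}

We now show that all the other chains add almost nothing. Put
\begin{equation}\label{s}
s=\frac{W(\Omega\ell/\pi)+\ell^{-1/3}}{\ell}\asymp\frac{\ln\ell}{\ell}.
\end{equation}

\begin{proposition}\label{up}
Let $\gamma$ be a compact real analytic arc in the $(\phi_0,\phi_1)$-plane. Let $\gamma_n$ be the set of its points that continue to a chain $\phi_0,\dots,\phi_n$. Then
\begin{equation}\label{series}
\sum_{n\ge1}\int_{\gamma_n}e^{-s\phi_n/\Omega}\big(|d\phi_{n-1}|+|d\phi_n|\big)<\infty .
\end{equation}
\end{proposition}

We shall bound each length by the Riesz mass of a subharmonic function, built backwards one pulse at a time. The loss of a constant factor at each pulse would already spoil (\ref{result}). We therefore follow two numbers, a degree $d$ and a lower bound $-A$. A well separated pulse leaves $d$ almost unchanged, and $A$ feeds back into $d$ only at clusters of three or more pulses.

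\subsection*{Itineraries}

Fix $\rho=\pi/q\le\rho_0/1000$, with $q$ an integer independent of $\ell$. A chain \emph{follows the itinerary} $\psi_0,\dots,\psi_n\in\rho\mathbb Z$ if all the numbers
\[
z_k=(\phi_k-\psi_k)/\rho
\]
lie in $[-\frac12,\frac12]$. We consider only itineraries followed by some chain. The $k$-th \emph{gap} has depth $j_k=(\psi_{k+1}-\psi_k)/\nu-L$. It is \emph{long} if $j_k\ge J$, and \emph{short} otherwise.

Let $D=\{z\in\mathbb C:|z|<4\}$. For $z_k,z_{k+1}\in D$, the value $a(\phi_k,\phi_{k+1})$ is within one per cent of $e^{-j_k}$. By (\ref{map}),
\begin{equation}\label{adm}
e^{-j_{k-1}}\le C(1+e^{-j_k}),\qquad e^{-j_k}\le C(1+e^{-j_{k-1}}).
\end{equation}

A continuous plurisubharmonic (psh) function $\Phi$ on $D\times\mathbb C$ has \emph{type} $(d,A)$ if
\[
\Phi\ge-A,\qquad \Phi(z,z')=d\ln|z'|\quad\text{for }|z'|\ge1 .
\]
Then $\Phi\le d\ln^+|z'|$ by the maximum principle.

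Fix an itinerary. Consider the real points $(z_{k-1},z_k)$ that continue to a chain following $\psi_{k-1},\dots,\psi_n$. Near such a point, $z_{n-1}$ and $z_n$ are holomorphic functions of $(z_{k-1},z_k)$. We call a function of $(z_{k-1},z_k)$ \emph{adapted} if, near each such point, it differs from $|\Im z_{n-1}|+|\Im z_n|$ by a pluriharmonic function.

\begin{lemma}\label{glue}
Let $Q\ge-A$ be continuous and psh on $D^2$. Suppose that $\big|Q(z,z')-d\ln|z'|\big|\le B$ for $\frac34\le|z'|\le1$, where $A,d\ge0$ and $B>0$. Then there is a function of type $(d+11B,A+2B)$ equal to $Q-2B$ for $|z'|\le\frac34$.
\end{lemma}

\begin{proof}
The function $(d+11B)\ln|z'|$ is less than $Q-2B$ at $|z'|=\frac34$, since $11\ln\frac43>3$. It is greater than $Q-2B$ at $|z'|=1$. Use $Q-2B$ inside the annulus, the logarithm outside it, and their maximum on it.
\end{proof}

This operation preserves adaptedness. Applied to $|\Im z_{n-1}|+|\Im z_n|$, it gives an adapted function $\Phi_n(z_{n-1},z_n)$ of type $(C,C)$.

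\subsection*{Passing one or two pulses}

\begin{lemma}\label{step}
Let $\Phi_{k+1}(z_k,z_{k+1})$ be adapted and of type $(d,A)$, where $1\le k<n$.
\begin{itemize}
\item[\rm(a)] There is an adapted $\Phi_k$ of type $(d',A')$ with $d',A'\le C(A+d\ln\ell+dj_k^+)$.
\item[\rm(b)] If gaps $k-1$ and $k$ are long, then $\psi_k\in\pi\mathbb Z$, and there is an adapted $\Phi_k$ of type $\big((1+C\ell^{-3})d,\ A+Cdj_k\big)$.
\item[\rm(c)] If gaps $k-2$ and $k$ are long and gap $k-1$ is short, there is an adapted $\Phi_{k-1}$ of type $\big(Cd\ln\ell,\ A+Cdj_k\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $g_k=-\rho e^{-j_k}/\nu$ and define on $D^2$
\begin{align*}
G_k(z_k,z_{k+1})&=\big[a(\phi_k,\phi_{k+1})-a(\phi_k,\psi_{k+1})\big]/g_k,\\
F_k(z_{k-1},z_k)&=a(\phi_{k-1},\phi_k)+\sin\phi_k+R-a(\phi_k,\psi_{k+1}).
\end{align*}
With $w_k=F_k/g_k$, equation (\ref{rec}) reads $G_k=w_k$. By (\ref{a}) and Cauchy's estimate, $|\partial G_k/\partial z_{k+1}-1|\le0.02$. Also $G_k(z_k,0)=0$. So for $|w|<3$ the equation $G_k=w$ has a unique solution $z_{k+1}=\zeta_k(z_k,w)\in D$. The ratio $w/\zeta_k$ is holomorphic and within $0.02$ of $1$.

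Set
\[
\Psi(z_k,w)=\begin{cases}\Phi_{k+1}(z_k,\zeta_k)+d\ln|w/\zeta_k|,&|w|<3,\\ d\ln|w|,&|w|>2.\end{cases}
\]
The two definitions agree where both apply, so $\Psi$ is psh on $D\times\mathbb C$. Hence
\[
Q_k(z_{k-1},z_k)=\Psi(z_k,w_k)+d\ln|g_k|
\]
is continuous, psh and adapted on $D^2$. It satisfies
\begin{equation}\label{Q}
\begin{gathered}
-A-d\le Q_k-d\ln|g_k|\le d\ln^+|w_k|+d,\\
Q_k=d\ln|F_k|\quad\text{where }|F_k|>2|g_k|.
\end{gathered}
\end{equation}
By (\ref{adm}), $|w_k|\le C\nu(1+e^{j_k})$, so
\begin{equation}\label{w}
\ln^+|w_k|\le C\ln\ell+j_k^+ .
\end{equation}
If gap $k$ is long, then $|F_k|\le C$ by (\ref{adm}), and $j_k\ge3\ln\ell$. In that case
\begin{equation}\label{long}
|g_k|\le C\ell^{-3},\qquad -A-Cdj_k\le Q_k\le Cd .
\end{equation}

(a) By (\ref{Q}) and (\ref{w}), the oscillation of $Q_k$ is at most $A+Cd(\ln\ell+j_k^+)$. Subtract a constant and apply Lemma \ref{glue} with zero logarithmic term.

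(b) On a chain, (\ref{rec}) gives $\sin\phi_k=O(\ell^{-3})$, so $\psi_k\in\pi\mathbb Z$. On $D^2$ we have $F_k=\sin\phi_k+O(\ell^{-3})$. For $\frac34\le|z_k|\le1$, formula (\ref{Q}) therefore gives
\[
Q_k=d\ln|z_k|+d\ln\left|\frac{\sin\phi_k}{z_k}\right|+O(d\ell^{-3}).
\]
The middle term is pluriharmonic and $O(d)$ on all of $D^2$. Subtract it and apply Lemma \ref{glue} with $B=Cd\ell^{-3}$, using (\ref{long}).

(c) As functions of $(z_{k-1},z_k)$, put
\[
a_*=e^{-j_{k-1}}e^{-\rho(z_k-z_{k-1})/\nu},\qquad f_1=\sin\phi_{k-1}-a_*,\qquad f_2=\sin\phi_k+a_* .
\]
The pair $(f_1,f_2)$ depends on $\psi_{k-1},\psi_k$ modulo $2\pi$, on $e^{-j_{k-1}}\in[0,C]$ and on $1/\nu\in[0,C]$. These parameters range over a compact set.

For every parameter value, $f_1$ and $f_2$ have finitely many common zeros in the closed unit bidisc. Indeed, $f_1+f_2=0$ forces $\phi_k\equiv-\phi_{k-1}$ or $\phi_k\equiv\phi_{k-1}+\pi$ modulo $2\pi$. On each such line, $f_1$ is $\sin\phi_{k-1}$ minus a constant multiple of $e^{b\phi_{k-1}}$ with $b$ real. This does not vanish identically.

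The functions $G_{k-1}$ form a normal family. By compactness we can thus choose $r_1<r_2$ in $[0.6,0.7]$, with $r_2-r_1\ge c$, such that
\begin{equation}\label{shell}
|f_1|+|f_2|\ge c\quad\text{where}\quad r_1\le\max(|z_{k-1}|,|G_{k-1}|)\le r_2 .
\end{equation}

Now pass to the variables $(z_{k-2},z_{k-1})\in D^2$, and put $m=\max(|z_{k-1}|,|w_{k-1}|)$. Where $m<3$, define $z_k=\zeta_{k-1}(z_{k-1},w_{k-1})$ and $\tilde Q=Q_k(z_{k-1},z_k)$. At these points (\ref{rec}) holds for pulse $k-1$. Since gap $k-2$ is long, it gives $f_1=O(\ell^{-3})$. Since gap $k$ is long, $F_k=f_2+O(\ell^{-3})$.

On the shell $r_1\le m\le r_2$ we therefore have $|F_k|\ge c$ by (\ref{shell}). So $|\tilde Q|\le Cd$ there, by (\ref{Q}) and (\ref{long}). For a large constant $C'$, the psh function $C'd\ln(m/\sqrt{r_1r_2})$ is less than $\tilde Q$ at $m=r_1$ and greater at $m=r_2$. Gluing the two by their maximum on the shell gives a psh function $\hat Q\ge-A-Cdj_k$ on $D^2$. It is adapted, because $m\le0.51$ on chains.

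For $\frac34\le|z_{k-1}|\le1$ we have $m>r_2$. As gap $k-1$ is short, (\ref{w}) gives $|\hat Q|\le Cd\ln\ell$ there. Lemma \ref{glue} with zero logarithmic term finishes the proof.
\end{proof}

\subsection*{Summation over itineraries}

\begin{proof}[Proof of Proposition \ref{up}]
Put $\kappa=\ell^{-3/2}$, and measure a type by $d+\kappa A$. The long gaps cut an itinerary into \emph{clusters} of pulses. Consider a cluster of $m$ pulses lying between two long gaps, the later of depth $j$. By Lemma \ref{step}, passing it multiplies $d+\kappa A$ by at most $(1+C\kappa j)B_m$, where
\begin{equation}\label{Bm}
B_1=1,\qquad B_2=C\ln\ell,\qquad B_m=\kappa^{-1}(C\ln\ell)^m\quad(m\ge3).
\end{equation}
These come from (b), from (c), and from $m$ uses of (a), respectively. For the first and the last cluster we use (a) and the last formula, whatever $m$ is. Call the product of the factors $B_m$ over all clusters and $1+C\kappa j$ over all long gaps the \emph{cost} of the itinerary. We obtain an adapted $\Phi_1$ with $A\le C\kappa^{-1}\cdot{\rm cost}$.

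We may assume that $\gamma$ lies in one square $|z_0|,|z_1|\le\frac12$. Extend it holomorphically to a neighbourhood of its parameter interval, so that $|z_0|,|z_1|<1$ there. Then $\Phi_1\circ\gamma$ is subharmonic with values in $[-A,0]$. Its Laplacian therefore has mass at most $C_\gamma A$ on the interval.

If $f$ is holomorphic and real on the real axis, the restriction of $\Delta|\Im f|$ to that axis is $2|df|$. Since $\Phi_1$ is adapted, the integral of $|d\phi_{n-1}|+|d\phi_n|$ over the points following the itinerary is at most $C_\gamma\kappa^{-1}\cdot{\rm cost}$.

Put $s_1=s/\lambda$, and give gap $k$ the \emph{weight}
\[
e^{-s(\psi_{k+1}-\psi_k)/\Omega}=e^{-s_1(L+j_k)}.
\]
It remains to sum the cost times the product of the weights over all itineraries. From (\ref{s}), $e^{-W(x)}=W(x)/x$ and $s_1L=s\ell+O(\ell^{-1}\ln^2\ell)$, we get
\begin{equation}\label{crit}
\frac{\nu}{\pi s_1}e^{-s_1L}\le1-\tfrac12\ell^{-1/3}.
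\end{equation}

\emph{Long gaps.} Suppose that the gap is followed by a single pulse and another long gap. That pulse lies in $\pi\mathbb Z$, so the depth runs over a progression of step $\pi/\nu$. Hence
\[
\sum_j(1+C\kappa j)e^{-s_1(L+j)}\le\frac{\nu}{\pi s_1}e^{-s_1L}\Big(1+Cs+\frac{C\kappa}{s}\Big)\le1-\tfrac13\ell^{-1/3}.
\]
For an arbitrary long gap the step is $\rho/\nu$, and the sum is at most $C$.

\emph{Short gaps.} Fix $\psi_{k-1}$ and $\psi_k$, and sum over the $\psi_{k+1}$ for which gap $k$ is short. If $j_{k-1}\ge-3$, then $j_k\ge-4$ by (\ref{map}). There are at most $C\nu\ln\ell$ choices, each of weight at most $Cs/\nu$ by (\ref{crit}). Their total is at most $C\ell^{-1}\ln^2\ell$. This case includes the first two short gaps after any long gap.

If $j_{k-1}<-3$, then $\E_{k+1}/\E_k=1+O(e^{j_{k-1}}+\sigma)$, and this ratio is within $0.1$ of $1$. By (\ref{a}), $j_k=j_{k-1}+O(1)$, and $\psi_{k+1}$ is within $C(1+\nu e^{j_{k-1}})$ of $2\psi_k-\psi_{k-1}$. The total weight is at most
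\[
C(1+\nu e^{j_{k-1}})e^{-s_1(L+j_{k-1})}\le Ce^{-s\alpha\ell}+C\nu e^{-s_1L}\le\ell^{-c}.
\]
So in all cases the total weight of a short gap is at most $\ell^{-c}$.

Now sum over one long gap together with the cluster that follows it, when that cluster is not the last. By (\ref{Bm}), whatever came before, the sum is at most
\[
Z=1-\tfrac13\ell^{-1/3}+C\frac{\ln^3\ell}{\ell}
+C\ell^{3/2}\,\frac{\ln^4\ell}{\ell^2}\sum_{m\ge3}(C\ln\ell)^m\ell^{-c(m-3)} .
\]
The last term is $O(\ell^{-1/2}\ln^7\ell)$, so $Z<1$ for large $\ell$. The sums over the first and last clusters are finite, since $C\ell^{-c}\ln\ell<1$. Thus (\ref{series}) is at most a finite multiple of $\sum_iZ^i$.
\end{proof}

\section{Lyapunov exponents and entropy}

It remains to show that solutions other than chains carry negligible entropy. Put $r=e^{-\alpha\ell}$.

\begin{lemma}\label{inner}
If $\alpha$ is small enough, every bounded solution that stays at distance at least $r$ from $p$ has Lyapunov exponents at most $C\ell r$.
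\end{lemma}

\begin{proof}
On a fixed complex neighbourhood of the triangle (\ref{tri}), a periodic canonical change close to the identity brings $K$ to the form $\bar K+O(e^{-c_0\ell})$. Here $\bar K=K_0+o(1)$ is autonomous and $c_0>0$. In case (A) take $\bar K=K_0$; in case (B) this is Neishtadt's averaging theorem \cite{N}. Choose $\alpha\le c_0/9$, so that the remainder is $O(r^9)$. The only critical points of $\bar K$ are a nondegenerate centre and a nondegenerate saddle, and $p$ is $O(r^9)$-close to the saddle.

Consider a time interval of length $1/r$. On it, $\bar K$ varies by $O(r^8)$ along the solution. If the solution comes within $r$ of the centre, it therefore stays within $Cr$. The variational equation is then an $O(r)$ perturbation of a linear centre, and tangent vectors grow by a factor at most $C$.

Otherwise $|\nabla\bar K|\ge cr$ on the whole interval. Write a tangent vector as $q_1\mathcal V+q_2\nabla\bar K/|\nabla\bar K|^2$, where $\mathcal V$ is the Hamiltonian vector field of $\bar K$. The linearized flow of $\mathcal V$ preserves both $\mathcal V$ and $q_2$. Including the remainder, we get
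\[
|\dot q_1|\le Cr^{-3}|q_2|+Cr^6|q_1|,\qquad |\dot q_2|\le Cr^6(|q_1|+|q_2|).
\]
So $|q_1|+r^{-4}|q_2|$ grows at a rate at most $Cr$, and the Euclidean norm grows by a factor at most $Cr^{-4}$. In both cases the exponent is at most $Cr\ln(1/r)$.
\end{proof}

\begin{lemma}\label{kam}
Suppose that a bounded solution comes closer than $r$ to $p$ and is not asymptotic to $p$ in either direction. Then it is given by a bi-infinite chain with all $\phi_{k+1}-\phi_k\ge\frac54\alpha\Omega\ell$.
\end{lemma}

\begin{proof}
Put $\Delta_k=\phi_k-\phi_{k-1}$, and consider an annulus of width $2\pi$ around $\Delta=\frac32\alpha\Omega\ell$. On a fixed complex neighbourhood of it, $|a|\ge e^{\ell/2}$. So (\ref{a}) and (\ref{rec}) give
\[
\Delta_{k+1}=\Delta_k+O(\sigma),\qquad \phi_{k+1}=\phi_k+\Delta_{k+1}.
\]
The mapping is exact, so it has the intersection property. By Moser's twist theorem \cite[\S32]{SM}, it has an invariant curve going round the annulus. The side of this curve with smaller $E$ is preserved by pulses and by passages near $p$, in both directions of time. Our solution has a passage with $|E|\le Cr^2$, so it stays on that side.

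At each passage $X,Y>0$. Indeed, if $X<0$, the solution later reaches $X=-c$ with $Y$ small. There $y<0$, contrary to (\ref{tri}). The case $Y<0$ is excluded in the same way in backward time. Finally, $XY=0$ would make the solution asymptotic to $p$.
\end{proof}

\begin{proof}[Proof of the Theorem]
By Proposition \ref{low}, it suffices to prove $h\le s$. Suppose that $h>s$.

We use Katok's theorem \cite{K}: an ergodic measure of positive entropy of a $C^2$ surface diffeomorphism is approximated in entropy by transitive horseshoes lying arbitrarily near its support. To apply it, cut off $K$ far from (\ref{tri}). Together with the variational principle, it gives a transitive horseshoe $\Lambda\subset\mathcal B$ with entropy greater than $sT$. Forbidding one long word, we may also assume that $\Lambda$ does not contain $p$.

If all orbits of $\Lambda$ stayed at distance at least $r$ from $p$, then Lemma \ref{inner} and Ruelle's inequality \cite{Ru} would bound its entropy by $C\ell rT<sT$. So a dense orbit of $\Lambda$ satisfies Lemma \ref{kam}. Its gaps are bounded above, because $\Lambda$ avoids $p$. By continuity, all orbit segments close to $\Lambda$ are described by chains with bounded gaps.

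Let $\gamma$ be a local unstable curve of a periodic point of $\Lambda$, written in the coordinates $(\phi_0,\phi_1)$. It is real analytic. Take a fine Markov partition of $\Lambda$. There is $s'>s$ such that, for all large $i$, the arc $\gamma$ contains $e^{s'iT}$ disjoint subarcs with the following property: each stays close to $\Lambda$ for time $iT$, and is stretched in that time across a rectangle of the partition.

Follow such a subarc to its next pulse, say the $n$-th. This takes a bounded additional time. Its image in the $(\phi_{n-1},\phi_n)$-plane has length at least $c_\Lambda>0$, and $\phi_n/\Omega\le iT+C_\Lambda$ on it. The series (\ref{series}) is therefore at least a positive constant times $e^{(s'-s)iT}$ for all large $i$. This contradicts Proposition \ref{up}.
\end{proof}

\section{Conclusions}

We have found the asymptotic entropy of all bounded stationary waves of the forced Korteweg--de Vries equation, for weak and for rapid forcing. To the accuracy of (\ref{result}), it is exhausted by trains of well separated pulses pinned at the zeros of the Melnikov function.

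For rapid forcing the splitting is exponentially small, yet the entropy per unit length decays only like
\[
\frac{2v}{\pi\beta}\,\frac{\ln\omega}{\omega}.
\]
The amplitude $f_0$ does not enter this expansion at any order in $1/\ln\omega$.

We have not estimated how large $\ell$ must be, so the theorem makes no claim about the particular frequencies simulated in \cite{B}. It also does not decide whether the chaotic waves fill a set of positive area, or how they evolve under perturbations in the partial differential equation.

\end{document}
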